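\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\En}{\mathcal E}
\newcommand{\Qc}{\mathcal Q}

\title{The exact 2-microlocal frontier and the level sets\\ of irregular multifractional Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
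We consider multifractional Brownian motion with an arbitrary continuous Hurst function. We compute its 2-microlocal frontier almost surely, at all times simultaneously and on the whole real line. This replaces a lower bound of Balan\c{c}a, which we show to be false in general, by an identity. The frontier involves a random multiplicity. We find the essential supremum of the Hausdorff dimension of the set of times of each multiplicity, and hence that of the spectrum of singularities. We also find the largest Hausdorff dimension of the level sets, with an upper bound valid for all levels at once. Both formulas are expressed through the parabolic dimension of the graph of the Hurst function, and they answer two questions of Balan\c{c}a.
\end{abstract}

\noindent\textbf{AMS classification:} 60G15, 60G17, 60G22, 28A80.\\
\textbf{Keywords:} 2-microlocal analysis, Hausdorff dimension, level sets, multifractional Brownian motion, spectrum of singularities.

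\section{Introduction}

Multifractional Brownian motion (mBm) goes back to Peltier and L\'evy V\'ehel \cite{PL} and to Benassi, Jaffard and Roux \cite{BJR}. It is the Gaussian process $X_t=B(t,H(t))$, where the $B(\cdot,y)$, $0<y<1$, are fractional Brownian motions built on one white noise and $H:\R\to(0,1)$ is deterministic and continuous. When $H$ is H\"older continuous of an order larger than $\sup H$, the paths are well understood. See \cite{BDG} for local times and level sets, \cite{ASX} for local nondeterminism, and \cite{EL} for slow points.

A rougher function $H$ transmits its oscillations to $X$. At a fixed time, Herbin \cite{Her} computed the H\"older exponents, and Herbin and L\'evy V\'ehel \cite{HL} studied the 2-microlocal frontier $s'\mapsto\sigma_{X,t}(s')$, which refines them. Ayache \cite{Aya} discovered that the pointwise exponent $\alpha_{X,t}$ can take a different value at the zeros of $t\mapsto\partial_yB(t,H(t))$. He showed that, in an interval $I$, these zeros have dimension at least $1-\inf_IH-\eps$ with positive probability. Other Gaussian processes with random regularity have recently been constructed by Esser, Jaffard and Vedel \cite{EJV}.

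The work closest to ours is that of Balan\c{c}a \cite{Bal}, who introduced the \emph{multiplicity}
\[
 m_t=\inf\{k\ge1:\partial_y^kB(t,H(t))\ne0\}.
\]
With $h=H(t)$ and $m=m_t$, Proposition 3.2 of \cite{Bal} gives $\alpha_{X,t}=h\wedge m\alpha_{H,t}$. Theorem 3.1 there asserts that
\begin{equation}\label{eq:old}
 \sigma_{X,t}(s')\ge(s'+h)\wedge h\wedge\sigma_{H,t}(s'+h)\wedge m\,\sigma_{H,t}(s'/m),\qquad s'\ge-\alpha_{X,t},
\end{equation}
and it identifies the frontier only when $m=1$. The same paper computes the dimension of the graph of $X$. It leaves open the dimension of the sets $E_k=\{t:m_t=k\}$ and that of the level sets.

Our main result, Theorem~\ref{th:frontier}, determines the frontier at every time and for every real $s'$, assuming only that $H$ is continuous. In the range of \eqref{eq:old} it reads
\begin{equation}\label{eq:new}
 \sigma_{X,t}(s')=(s'+h)\wedge h\wedge\sigma_{H,t}(s'+h)\wedge\sigma_{(H-h)^m,t}(s').
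\end{equation}
The change in the last term is necessary: Example~\ref{ex:counter} shows that \eqref{eq:old} can fail.

We then treat the two open questions. Let $D_t(F)$ be the local parabolic dimension of the graph of $H$ above a Borel set $F\subset\R\setminus\{0\}$, and put
\[
 \Delta_n(F)=\sup_{t\in F}H(t)\bigl(D_t(F)-n\bigr).
\]
For $k\ge2$, the essential supremum of $\dimH(E_k\cap F)$ is the positive part $\Delta_{k-1}(F)^+$ (Theorem~\ref{th:mult}). Almost surely, the supremum over all levels $x$ of $\dimH(X^{-1}(x)\cap F)$ is $\Delta_1(F)^+$ (Theorem~\ref{th:level}). These formulas are in the spirit of those of Khoshnevisan and Xiao \cite{KX} for Brownian motion and of Peres and Sousi \cite{PS} for fractional Brownian motion with drift. For zeros and hitting probabilities in the presence of a drift, see also \cite{ABPR,EH}.

Section~\ref{sec:field} contains the estimates on the field $B$. The frontier is computed in Section~\ref{sec:reg} and the dimensions in Section~\ref{sec:dim}. Three deterministic lemmas are proved in the Appendix. Throughout, $c$ and $C$ are positive constants that may change from line to line.

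\section{Estimates on the fractional Brownian field}\label{sec:field}

Let $\widehat W$ be the Fourier transform of a real white noise. If $v\in L^2(\R)$ and $v(-\xi)=\overline{v(\xi)}$, then $V=\int v\,d\widehat W$ is a real centred Gaussian variable with standard deviation $\|V\|_2=\|v\|_{L^2}$. We call the restriction of $v$ to $(0,\infty)$ the \emph{kernel} of $V$. Fix a smooth function $\kappa:(0,1)\to\mathbf C\setminus\{0\}$, and let $B(t,y)$ be the variable with kernel
\begin{equation}\label{eq:kernel}
 (e^{it\xi}-1)\,\kappa(y)\,\xi^{-y-1/2}.
\end{equation}
The choice $\kappa=1$ gives the harmonizable field. By \cite{ST}, the moving average fields $a^+B^++a^-B^-$ of \cite{Bal}, $a^+\ne a^-$, correspond to a constant multiple of $a^+e^{-i\omega}+a^-e^{i\omega}$, where $\omega=\frac\pi2(y+\frac12)$. The renormalised well-balanced field corresponds to a multiple of $\cos\omega/(y-\frac12)$. All these cases are therefore covered. We write $B_j=\partial_y^jB$.

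The first lemma is standard; compare \cite[Theorem 2.1]{Aya}.

\begin{lemma}\label{lem:holder}
The field $B$ has a version that is smooth in $y$ and has the following property. For compact intervals $I\subset\R$ and $K\subset(0,1)$, $0<\beta<\min K$ and $j\ge0$, there is $M\in L^2(\Omega)$ such that, on $I\times K$,
\begin{equation}\label{eq:holder}
 |B_j(u,y)|\le M,\qquad |B_j(u,y)-B_j(v,z)|\le M\bigl(|u-v|^\beta+|y-z|\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Define $B_j$ by differentiating \eqref{eq:kernel}. For $\beta<\beta'<\min K$, the kernels give
\[
 \|B_j(u,y)-B_j(v,z)\|_2\le C(|u-v|^{\beta'}+|y-z|).
\]
Kolmogorov's criterion provides $\beta$-H\"older versions whose H\"older norms have all moments. By Fubini's theorem and continuity, $B_j(u,z)-B_j(u,y)=\int_y^zB_{j+1}(u,w)\,dw$. This gives smoothness and the Lipschitz bound in $y$.
\end{proof}

Our lower bounds on variances come from testing a kernel against a wave packet, a classical device in proofs of local nondeterminism (see \cite{Kah}). Fix a nonzero $\chi\in C_c^\infty((1,2))$ with $0\le\chi\le1$.

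\begin{lemma}\label{lem:packet}
Let $q\ge1$ be an integer and let $\|\cdot\|$ be the norm of $C^q[1,2]$. Suppose that, for some $\lambda>0$, the kernel $v$ of $V$ satisfies
\[
 \lambda^{1/2}v(\lambda w)=\sum_{k=0}^pe^{i\lambda t_kw}f_k(w),\qquad w\in[1,2],
\]
where $f_0\ne0$ and $|t_k-t_0|\ge\delta$ for $k\ge1$. Then
\[
 \|V\|_2\ge\frac1{\|f_0\|}\int\chi|f_0|^2-C_q(\lambda\delta)^{-q}\sum_{k\ge1}\|f_k\|.
\]
\end{lemma}

\begin{proof}
Multiply the identity by $\chi(w)\overline{f_0(w)}e^{-i\lambda t_0w}$ and integrate. By the Cauchy--Schwarz inequality, the left side has modulus at most $\|V\|_2\|f_0\|$. After $q$ integrations by parts, each term with $k\ge1$ is at most $C_q(\lambda\delta)^{-q}\|f_0\|\|f_k\|$.
\end{proof}

\begin{proposition}\label{prop:lnd}
Fix $n\ge0$ and put $J=(B_0,\dots,B_n)$.
\begin{enumerate}
\item[(i)] For $t\neq0$, the covariance matrix of $J(t,y)$ is positive definite.
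\item[(ii)] Given a compact $K\subset(0,1)$, $\eps\in(0,1)$ and $A\ge1$, the following holds for all small enough $r>0$. Let $r^A\le\delta\le1$, let $t_0$ be at distance at least $\delta$ from $0,t_1,\dots,t_p$, and let $y_0,\dots,y_p\in K$. If the vectors $c_k\in\R^{n+1}$ satisfy $|c_0|=1$ and $\sum_{k\ge1}|c_k|\le r^{-A}$, then
\[
 \Bigl\|\sum_{k=0}^pc_k\cdot J(t_k,y_k)\Bigr\|_2\ge r^\eps\delta^{y_0}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
The kernel of $c\cdot J(t,y)$ is $(e^{it\xi}-1)\xi^{-y-1/2}P(\log\xi)$, where
\[
 P(z)=\sum_{j=0}^nc^{(j)}(\partial_y-z)^j\kappa(y).
\]
The polynomial $(\partial_y-z)^j\kappa(y)$ has degree $j$ and leading coefficient $(-1)^j\kappa(y)\ne0$. Hence the norm $|P|$ of the coefficients of $P$ is comparable to $|c|$, uniformly in $y\in K$. This proves (i).

For (ii), let $P_k$ correspond to $(c_k,y_k)$ and take $\lambda=r^{-\eps}/\delta$. The kernel has the form required in Lemma~\ref{lem:packet}, with
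\[
 f_k(w)=\lambda^{-y_k}w^{-y_k-1/2}P_k(\log\lambda+\log w)
\]
and one further term, $-\sum_kf_k$, attached to the time $0$. Since all norms on the polynomials of degree at most $n$ are equivalent,
\[
 \Bigl(\int\chi|f_k|^2\Bigr)^{1/2}\asymp\|f_k\|\asymp\lambda^{-y_k}|P_k(\log\lambda+\cdot)|.
\]
Translation by $\log\lambda$ changes the norm of such a polynomial by a factor at most $C|\log r|^n$, in either direction. The standard deviation is therefore at least
\[
 c\,r^{\eps y_0}\delta^{y_0}|\log r|^{-n}-Cr^{q\eps-A}|\log r|^n.
\]
Choose $q$ with $q\eps>2A+2$, and use $\max K<1$ and $\delta\ge r^A$.
\end{proof}

\section{Pointwise and 2-microlocal regularity}\label{sec:reg}

For a continuous function $f$, let $\alpha_{f,t}$ be the supremum of the $\alpha\ge0$ such that $f(u)-f(t)=O(|u-t|^\alpha)$ as $u\to t$. For $\psi\in C_c^\infty(\R)$, put
\[
 W_\psi f(a,b)=\int f(b+ax)\psi(x)\,dx.
\]
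We use the 2-microlocal spaces of Bony \cite{Bon} in their wavelet form \cite{Jaf,Mey}, which makes sense for all exponents.

\begin{definition}
Let $\sigma,s'\in\R$. We write $f\in C_t^{\sigma,s'}$ if there is $N\ge1$ such that, for every $\psi\in C_c^\infty(\R)$ orthogonal to the polynomials of degree less than $N$,
\[
 W_\psi f(a,b)=O\bigl(a^\sigma(a+|b-t|)^{-s'}\bigr)\qquad\text{as }a\downarrow0,\ b\to t.
\]
The \emph{2-microlocal frontier} of $f$ at $t$ is $\sigma_{f,t}(s')=\sup\{\sigma:f\in C^{\sigma,s'}_t\}$.
\end{definition}

The frontier is nondecreasing, and it is $1$-Lipschitz unless it is identically $+\infty$. Also $\sigma_{f+g,t}\ge\sigma_{f,t}\wedge\sigma_{g,t}$. A bound $f(u)-f(t)=O(|u-t|^\alpha)$ gives $W_\psi f(a,b)=O((a+|b-t|)^\alpha)$, whence
\begin{equation}\label{eq:trivial}
 \sigma_{f,t}(s')\ge(s'+\alpha_{f,t})\wedge0.
\end{equation}
For two distinct points $u,v$ near $t$, we write in this section
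\[
 \delta=|u-v|,\qquad r=|u-t|+|v-t|.
\]
If $0<\sigma<1$ and $\sigma-s'<1$, then $f\in C_t^{\sigma,s'}$ is equivalent to the time-domain condition used in \cite{Bal},
\begin{equation}\label{eq:time}
 |f(u)-f(v)|\le C\delta^\sigma r^{-s'}\qquad\text{for $u,v$ near $t$}.
\end{equation}
It is enough to check \eqref{eq:time} when $\delta\le r/2$ (Lemma~\ref{lem:time}).

We first show that the oscillations of $H$ never cancel those of the field, even at exceptional times.

\begin{proposition}\label{prop:nocancel}
Almost surely, $\sigma_{X,t}(s')\le(s'+H(t))\wedge H(t)$ for all $t,s'\in\R$.
\end{proposition}

\begin{proof}
Fix a compact interval $I$, an integer $N\ge1$, $\eta>0$ and an integer $p\ge4/\eta$. Let $\phi\ge0$ be smooth, supported in $[0,1]$ and of integral one. Let $L$ be a large constant, chosen below. For small $a$ and for $b\in I$ with $|b|\ge(p+N+1)La$, put
\[
 t_k=b+kLa,\qquad U_k=W_\phi X(a,t_k),\qquad 1\le k\le p+N.
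\]
The points $0,t_1,\dots,t_{p+N}$ are $La$-separated.

Take $\lambda=1/(4a)$ and $H_k(x)=H(t_k+ax)$. The kernel $v_k$ of $U_k$ satisfies $\lambda^{1/2}v_k(\lambda w)=e^{i\lambda t_kw}f_k(w)-g_k(w)$, where
\[
 f_k(w)=\int e^{ixw/4}\kappa(H_k(x))\lambda^{-H_k(x)}w^{-H_k(x)-1/2}\phi(x)\,dx
\]
and $g_k$ is the same integral without the factor $e^{ixw/4}$. Let $S_k=\int\lambda^{-H_k}\phi$. The norms of $f_k$ and $g_k$ in $C^1[1,2]$ are at most $CS_k$. For small $a$, the argument of the integrand of $f_k$ stays in an arc of length one, so $|f_k|\ge cS_k$ on $[1,2]$. These constants do not depend on $L$.

Given a unit vector $(c_k)$, apply Lemma~\ref{lem:packet} with $q=1$, distinguishing the index for which $|c_k|S_k$ is largest. This gives
\[
 \Bigl\|\sum_kc_kU_k\Bigr\|_2\ge\Bigl(c-\frac{C(p+N)}L\Bigr)\max_k|c_k|S_k.
\]
Fix $L$ so that the bracket is positive. By uniform continuity of $H$, the covariance matrix of $(U_k)$ is then at least $ca^{2H(b)+\eta}\,\mathrm{Id}$ for small $a$.

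The function $\psi=\sum_{j=0}^N(-1)^j\binom Nj\phi(\cdot-jL)$ is orthogonal to the polynomials of degree less than $N$. The vector $(W_\psi X(a,t_k))_{k\le p}$ is the image of $(U_k)$ under a fixed surjective linear map, so its covariance has a lower bound of the same form. Consequently
\[
 \Prob\Bigl(\max_{k\le p}|W_\psi X(a,t_k)|\le a^{H(b)+\eta}\Bigr)\le Ca^{p\eta/2}\le Ca^2.
\]
Sum over the admissible $b\in a\Z$ and over $a=2^{-j}$, and apply the Borel--Cantelli lemma. Almost surely, for every $u$ interior to $I$ and every small dyadic $a$, there is $b'=u+O(a)$ with
\[
 |W_\psi X(a,b')|\ge a^{H(u)+2\eta}.
\]
This holds simultaneously for all $N$, all rational $\eta$ and all $I$ with integer endpoints.

Now suppose $X\in C^{\sigma,s'}_t$. Taking $u=t$ gives $\sigma-s'\le H(t)+2\eta$. Taking $u\ne t$ close to $t$ gives $\sigma\le H(u)+2\eta$. Let $u\to t$, then $\eta\to0$.
\end{proof}

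Since $B(0,\cdot)=0$, we have $m_0=\infty$, and the terms containing $m$ in the next statement are omitted at $t=0$. Almost surely, $m_t$ is finite at all other times. This is part of Theorem~\ref{th:mult}, whose proof does not use the present section.

\begin{theorem}\label{th:frontier}
Let $H:\R\to(0,1)$ be continuous. Almost surely, the following holds for every $t\in\R$, with $h=H(t)$, $m=m_t$ and
\[
 \tau(s')=(s'+h)\wedge h\wedge\sigma_{H,t}(s'+h).
\]
\begin{enumerate}
\item[(i)] For all $s'\in\R$,
\[
 \sigma_{X,t}(s')=\tau(s')\wedge\sigma_{B(t,H(\cdot)),t}(s').
\]
\item[(ii)] We have $\alpha_{X,t}=h\wedge m\alpha_{H,t}$ and, for all $s'\ge-\alpha_{X,t}$,
\[
 \sigma_{X,t}(s')=\tau(s')\wedge\sigma_{(H-h)^m,t}(s').
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Write $X=Z+R$, where $Z_u=B(t,H(u))$. We shall prove that
\begin{equation}\label{eq:sandwich}
 \sigma_{X,t}\le\tau\le\sigma_{R,t}.
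\end{equation}
This gives $\sigma_{X,t}\ge\sigma_{Z,t}\wedge\tau$ and $\sigma_{Z,t}\ge\sigma_{X,t}\wedge\sigma_{R,t}=\sigma_{X,t}$, which together yield (i). We often use that $\delta^\beta\le\delta^\sigma r^{-s'}$ when $r\le1$ and $\beta\ge\sigma\vee(\sigma-s')$.

\smallskip\noindent\emph{Step 1: $\tau\le\sigma_{R,t}$.} We have
\[
 R_u-R_v=B(u,H(u))-B(v,H(u))+\int_{H(v)}^{H(u)}\bigl(B_1(v,y)-B_1(t,y)\bigr)\,dy.
\]
By Lemma~\ref{lem:holder}, for every $0<\beta<h$ and all $u,v$ near $t$,
\begin{equation}\label{eq:R}
 |R_u-R_v|\le C\delta^\beta+C|H(u)-H(v)|\,|v-t|^\beta.
\end{equation}
Taking $v=t$ shows that $\alpha_{R,t}\ge h$, so \eqref{eq:trivial} settles the case $\tau(s')\le0$. Otherwise let $0<\sigma<\sigma_1<\tau(s')$ and $\beta=h-(\sigma_1-\sigma)$. Then $\beta>\sigma\vee(\sigma-s')$, and \eqref{eq:time} for $H$ gives
\[
 |H(u)-H(v)|\,r^\beta\le C\delta^{\sigma_1}r^{-s'-h+\beta}\le C\delta^\sigma r^{-s'}.
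\]
Hence $R\in C_t^{\sigma,s'}$.

\smallskip\noindent\emph{Step 2: $\sigma_{X,t}\le\tau$ for all $t\ne0$.} For rational $q\in(0,1)$, let $S_q$ be the set of points that have no neighbourhood on which $H$ is $q$-H\"older. Choose a deterministic countable set $S$ containing a dense subset of each $S_q$. By Proposition~\ref{prop:lnd}(i), almost surely $B_1(u,H(u))\ne0$ for all $u\in S\setminus\{0\}$. Near such a point $u$, the mean value theorem and Lemma~\ref{lem:holder} give, for each $0<\beta<H(u)$,
\begin{equation}\label{eq:invert}
 |H(v)-H(w)|\le C\bigl(|X_v-X_w|+|v-w|^\beta\bigr).
\end{equation}

Suppose that $\sigma_{X,t}(s')>\tau(s')$. By Proposition~\ref{prop:nocancel}, there is a rational $q$ with
\begin{equation}\label{eq:absurd}
 \sigma_{H,t}(s'+h)<q<\sigma_{X,t}(s')\le(s'+h)\wedge h.
\end{equation}
By \eqref{eq:trivial}, this forces $s'+h>0$ and $q>0$. Thus $\sigma_{H,t}(0)<q$, and $t\in S_q$.

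On the other hand, $X$ satisfies \eqref{eq:time} with exponents $(q,s')$. It is therefore $q$-H\"older near every $u\ne t$ close to $t$. By \eqref{eq:invert}, no such $u$ belongs to $S\cap S_q$. Since $S\cap S_q$ is dense in $S_q$, it follows that $t\in S$. We may then use \eqref{eq:invert} at $u=t$, with $\beta$ close to $h$, and we obtain $H\in C_t^{q,s'}$. So $q\le\sigma_{H,t}(s')\le\sigma_{H,t}(s'+h)$, contradicting \eqref{eq:absurd}.

\smallskip\noindent\emph{Step 3: $\sigma_{X,0}\le\tau$.} By Proposition~\ref{prop:nocancel} and the continuity of frontiers, it suffices to fix rationals $s',q,q'$ with
\[
 \sigma_{H,0}(s'+h)<q<q'<(s'+h)\wedge h
\]
and to show that the event $\{\sigma_{X,0}(s')>q'\}$ is null. As before, $q>0$. Lemma~\ref{lem:time} provides deterministic pairs $u_n,v_n\to0$ with $\delta_n\le r_n/2$ and
\[
 |H(u_n)-H(v_n)|\ge\delta_n^qr_n^{-s'-h}.
\]
In particular $|v_n|\ge r_n/4$. Put $V_n=B(v_n,H(u_n))-B(v_n,H(v_n))$ and fix $0<\eps<q'-q$. For $y$ near $h$ and large $\xi$, we have $-\partial_y(|\kappa(y)|\xi^{-y})\ge\xi^{-h-\eps}$. Integrating the squared modulus of the kernel of $V_n$ over $[1/|v_n|,2/|v_n|]$, we get
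\[
 \|V_n\|_2\ge c|H(u_n)-H(v_n)|\,|v_n|^{h+\eps}\ge c\,\delta_n^{q+\eps}r_n^{-s'}.
\]
On the event in question, taking $\beta$ close to $h$,
\[
 |V_n|\le|X_{u_n}-X_{v_n}|+C\delta_n^\beta\le C\delta_n^{q'}r_n^{-s'}.
\]
Thus the standard normal variables $V_n/\|V_n\|_2$ tend to zero on this event, which is null by Fatou's lemma. This completes the proof of \eqref{eq:sandwich}.

\smallskip\noindent\emph{Step 4: proof of (ii).} Proposition~\ref{prop:nocancel} and \eqref{eq:trivial} give $\alpha_{X,t}\le h$. Since $\alpha_{R,t}\ge h$, we have $\alpha_{X,t}=h\wedge\alpha_{Z,t}$. At $t=0$ we have $Z=0$, and nothing remains to be proved.

Let $t\ne0$ and $G=(H-h)^m$. As $y\to h$, $B_1(t,y)$ is equivalent to a nonzero multiple of $(y-h)^{m-1}$. Therefore, near $t$,
\[
 |Z_u-Z_v|\asymp|G(u)-G(v)|\qquad\text{whenever }(H(u)-h)(H(v)-h)\ge0.
\]
In particular $\alpha_{Z,t}=\alpha_{G,t}=m\alpha_{H,t}$. If the sign condition fails, split $[u,v]$ at a point where $H=h$. When $\delta\le r/2$, the two resulting pairs have a smaller $\delta$ and a comparable $r$. Hence, for $0<\sigma<\tau(s')$, we have $Z\in C_t^{\sigma,s'}$ if and only if $G\in C_t^{\sigma,s'}$. For $s'\ge-\alpha_{X,t}$, the numbers $\tau(s')$, $\sigma_{Z,t}(s')$ and $\sigma_{G,t}(s')$ are nonnegative by \eqref{eq:trivial}. So (ii) follows from (i).
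\end{proof}

The formula for $\alpha_{X,t}$ and the case $m=1$ of (ii) agree with \cite{Bal}. For $m\ge2$, the increments of $(H-h)^m$ can be much larger than $|H(u)-H(v)|^m$, and this is why \eqref{eq:old} may fail.

\begin{example}\label{ex:counter}
Let $F$ be the triadic Cantor set in $[1,2]$, let $d(u)=\operatorname{dist}(u,F)\wedge1$, and put
\[
 H=\tfrac12+\tfrac15\bigl(d^{1/8}+d^{1/4}\sin(d^{-3})\bigr),
\]
with $H=\frac12$ on $F$. Here $\Delta_1(F)=\frac{\log2}{\log3}-\frac12>0$. By Theorem~\ref{th:mult}, with positive probability there is $t\in F$ with $m_t=2$. At such a time $\alpha_{X,t}=1/4$, so $s'=-3/16$ lies in the range of \eqref{eq:old}.

The function $H$ is $\frac1{16}$-H\"older, and near $t$
\[
 |H(u)-H(v)|\le C\bigl(\delta^{1/8}+\delta^{1/16}\wedge r^{1/4}\bigr)\le C\delta^{1/32}r^{3/32}.
\]
Thus $\sigma_{H,t}(5/16)\ge1/16$ and $2\sigma_{H,t}(-3/32)\ge1/16$. The right side of \eqref{eq:old} is therefore at least $1/16$.

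For each $\rho=3^{-n}$, there is a gap of $F$ of length $\rho/3$ within distance $\rho$ of $t$. For small $\rho$ it contains points $u,v$ with $d(u)\asymp d(v)\asymp r\asymp\rho$ and $\delta\asymp\rho^4$ at which the sine equals $1$ and $-1$. Between them, the increment of $(H-\frac12)^2$ has order $\rho^{1/4}\rho^{1/8}$. So \eqref{eq:time} for this function requires $4\sigma+3/16\le3/8$. By Theorem~\ref{th:frontier},
\[
 \sigma_{X,t}(-3/16)\le3/64<1/16,
\]
and \eqref{eq:old} is violated.
\end{example}

\begin{example}
Formula \eqref{eq:new} does not extend to all $s'$, even when $m=1$. Let $H(1+x)=\frac12+\frac14|x|^{1/8}\sin(1/|x|)$ near $x=0$. Almost surely $B_1$ and $B_2$ are nonzero at $(1,\frac12)$. By Taylor's formula, $B(1,H(1+x))$ is the sum of a constant, two chirps, a nonzero multiple of $|x|^{1/4}$ and a term $O(|x|^{3/8})$. The frontier of $|x|^{1/4}$ is $s'+1/4$, and those of the chirps are $(s'+1/8)/2$ and $(s'+1/4)/2$; see \cite{Ech}. Hence (i) gives $\sigma_{X,1}(-1)=-3/4$, whereas the right side of \eqref{eq:new} equals $-1/2$.
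\end{example}

\section{Fractal dimensions of multiplicity sets and level sets}\label{sec:dim}

For $h\in(0,1)$, the parabolic metric on $\R^2$ is $\varrho_h((u,y),(v,z))=|u-v|^h\vee|y-z|$. Write $\bar t=(t,H(t))$ and $\Gr(H,F)=\{\bar t:t\in F\}$. As in \cite{Bal}, set
\[
 D_t(F)=\lim_{\rho\to0}\dimH\bigl(\Gr(H,F\cap[t-\rho,t+\rho]);\varrho_{H(t)}\bigr)\le1+\frac1{H(t)}.
\]
Recall that $\Delta_n(F)=\sup_{t\in F}H(t)(D_t(F)-n)$. We agree that $\sup\emptyset=-\infty$ and $\dimH\emptyset=0$. For a random set $E$, let $\|\dimH E\|_\infty$ be the least $\gamma$ such that $\dimH E\le\gamma$ almost surely. From now on, $F$ is a Borel subset of $\R\setminus\{0\}$.

Multiplicities and levels can be treated together. Fix integers $l\ge0$ and $n\ge1$, and put
\[
 Y_t=\bigl(B_l(\bar t\,),\dots,B_{l+n-1}(\bar t\,)\bigr),\qquad Y_t^*=B_{l+n}(\bar t\,).
\]
The arguments are local, and we use the following notation. Given $t_0\in F$ and a small $\eps>0$, let
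\[
 h=H(t_0),\qquad\beta=h(1-2\eps),\qquad K=[h(1-\eps),h(1+\eps)].
\]
Let $I\not\ni0$ be a compact interval centred at $t_0$, of length at most one, with $H(I)\subset K$. Put $\Gamma=\Gr(H,F\cap I)$. Let $M$ be the least constant for which \eqref{eq:holder} holds on $I\times K$ for all $j\le l+n$. For $\Lambda\ge1$, define the random compact set
\[
 T_\Lambda=\{t\in I:|Y_t^*|\ge1/\Lambda\}\ \text{ if }M\le\Lambda,\qquad T_\Lambda=\emptyset\ \text{ otherwise}.
\]
Constants are deterministic and may depend on all these data. By Proposition~\ref{prop:lnd}(i) and continuity, the eigenvalues of the covariance of $(Y_t,Y_t^*)$ are bounded above and below on $I$.

The purpose of the restriction to $T_\Lambda$ is that $H$ is then almost $h$-H\"older along the level sets of $Y$.

\begin{lemma}\label{lem:cone}
If $s,t\in T_\Lambda$, then $\varrho_h(\bar s,\bar t\,)\le C(|t-s|^\beta+|Y_t-Y_s|)$.
\end{lemma}

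\begin{proof}
Only $|H(t)-H(s)|$ has to be bounded. If it exceeds $1/(2\Lambda^2)$, then $|t-s|\ge c$ by uniform continuity, and the bound is trivial. Otherwise $|B_{l+n}(s,y)|\ge1/(2\Lambda)$ for $y$ between $H(s)$ and $H(t)$. The mean value theorem then gives
\[
 \frac{|H(t)-H(s)|}{2\Lambda}\le|B_{l+n-1}(s,H(t))-B_{l+n-1}(\bar s)|\le|Y_t-Y_s|+\Lambda|t-s|^\beta.\qedhere
\]
\end{proof}

For $\gamma>0$, $\eta\in(0,1]$ and a finite measure $\nu$ on $I$, define the truncated energy
\begin{equation}\label{eq:energy}
 \En_\eta(\nu)=\iint(|t-s|^\beta+\eta)^{-\gamma/\beta}\,\nu(ds)\nu(dt).
\end{equation}

\begin{lemma}\label{lem:moments}
Suppose that $0<\gamma<h(D_{t_0}(F)-n)$ and that $\eps$ is small enough. There is a probability measure $\mu$ on a compact subset of $F\cap I$ such that the measures
\[
 \mu_{x,\eta}(dt)=\eta^{-n}\mathbf 1\{t\in T_\Lambda,\ |Y_t-x|\le\eta\}\,\mu(dt),\qquad x\in\R^n,\ 0<\eta\le1,
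\]
have the following properties.
\begin{enumerate}
\item[(a)] For every $\Lambda$, $\sup_{x,\eta}\E\,\En_\eta(\mu_{x,\eta})<\infty$.
\item[(b)] For every $x$, $\inf_\eta\E\,\mu_{x,\eta}(I)>0$ if $\Lambda$ is large enough.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\theta=(1+2\eps)/(1-2\eps)$. For small $\eps$, the number $d=n\theta+\gamma/\beta$ is less than $D_{t_0}(F)$, hence less than $\dimH(\Gamma;\varrho_h)$. In a complete separable metric space, a Borel set of dimension greater than $d$ carries a compactly supported probability measure of finite $d$-energy \cite{How}. We can therefore choose $\mu$ with
\[
 \iint\varrho_h(\bar s,\bar t\,)^{-d}\,\mu(ds)\mu(dt)<\infty.
\]

(a) The regression coefficients of $Y_t$ on $Y_s$ are bounded for $s,t\in I$. Apply Proposition~\ref{prop:lnd}(ii) with $\eps h$ in place of $\eps$, with $A=1$, and with $r=\delta=|t-s|\wedge r_1$ for a small constant $r_1$. It shows that the conditional covariance of $Y_t$ given $Y_s$ is at least $c|t-s|^{2\beta\theta}\,\mathrm{Id}$. With $w=|t-s|^\beta+\eta$, we obtain
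\[
 \Prob(|Y_s-x|\le\eta,\ |Y_t-x|\le\eta)\le C\eta^n\bigl(1\wedge\eta|t-s|^{-\beta\theta}\bigr)^n\le C\eta^{2n}w^{-n\theta}.
\]
By Lemma~\ref{lem:cone}, only pairs with $\varrho_h(\bar s,\bar t\,)\le Cw$ contribute to the energy. Hence
\[
 \E\,\En_\eta(\mu_{x,\eta})\le C\iint\varrho_h(\bar s,\bar t\,)^{-d}\,\mu(ds)\mu(dt).
\]

(b) Fix $t\in I$. Let $(\zeta_j)$ be the standard Gaussian vector obtained by normalising $(Y_t,Y_t^*)$. Write $B=\widetilde B+\sum_j\zeta_j\E[\zeta_jB]$, where $\widetilde B$ is independent of $(\zeta_j)$. The quantity $M$ is a seminorm of $B$. The same seminorm of $\E[\zeta_jB]$ is at most $\|M\|_2$, so that of $\widetilde B$ has bounded expectation. Thus, uniformly in $t\in I$,
\[
 \E[M\mid Y_t,Y_t^*]\le C(1+|Y_t|+|Y_t^*|).
\]
The event $\{|Y_t-x|\le\eta,\ 1\le Y_t^*\le2\}$ has probability at least $c\eta^n$. For large $\Lambda$, Markov's inequality shows that, given this event, $M\le\Lambda$ with probability at least $1/2$. Integrating in $t$ proves (b).
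\end{proof}

\begin{proposition}\label{prop:jets}
For every $x\in\R^n$,
\[
 \|\dimH\{t\in F:Y_t=x\}\|_\infty=\|\dimH\{t\in F:Y_t=x,\ Y_t^*\ne0\}\|_\infty=\Delta_n(F)^+.
\]
If $D_t(F)<n$ for all $t\in F$, these sets are almost surely empty. For this last assertion $F$ need not be Borel.
\end{proposition}

\begin{proof}
Let $t_0\in F$ and $d>D_{t_0}(F)$. If $I$ is small, $\Gamma$ can be covered by nonempty sets $U_j\subset\Gamma$ of $\varrho_h$-diameter at most $r_j\in(0,1]$, with $\sum r_j^d$ arbitrarily small. Fix $\bar t_j\in U_j$. If $M\le\Lambda$ and $U_j$ contains a point $\bar t$ with $Y_t=x$, then $|Y_{t_j}-x|\le Cr_j^{1-2\eps}$. This has probability at most $Cr_j^{n(1-2\eps)}$.

The projection of $U_j$ on the time axis has diameter at most $r_j^{1/h}$. Put $\gamma=h(d-n(1-2\eps))$. If $\gamma>0$, the expected sum of $r_j^{\gamma/h}$ over the retained indices is at most $C\sum r_j^d$. If $\gamma\le0$, the same bound holds for the expected number of retained indices. Letting $\Lambda\to\infty$, we find that $\{t\in F\cap I:Y_t=x\}$ almost surely has dimension at most $\gamma$ in the first case and is empty in the second. We may take $d$ close to $D_{t_0}(F)$ and $\eps$ small, and countably many intervals $I$ cover $F$. This proves the upper bound and the last assertion.

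Conversely, let $0<\gamma<\Delta_n(F)$, and choose $t_0$ as in Lemma~\ref{lem:moments}. Apply Lemma~\ref{lem:limit} on the probability space to the measures $\mu_{x,1/k}$. With positive probability, a subsequence converges to a nonzero measure of finite $\gamma$-energy. This measure is carried by $\{t\in F\cap T_\Lambda:Y_t=x\}$, which therefore has dimension at least $\gamma$.
\end{proof}

\begin{theorem}\label{th:mult}
For every $k\ge2$,
\[
 \|\dimH(E_k\cap F)\|_\infty=\|\dimH\{t\in F:m_t\ge k\}\|_\infty=\Delta_{k-1}(F)^+.
\]
Moreover, almost surely $\dimH(E_1\cap F)=\dimH F$ and
\[
 m_t\le1+D_t(\R)\le2+1/H(t)\qquad\text{for all }t\ne0.
\]
\end{theorem}

\begin{proof}
The first formula is Proposition~\ref{prop:jets} with $l=1$, $n=k-1$ and $x=0$. The bound on $m_t$ follows from the last assertion of that proposition, applied to $\{t\ne0:D_t(\R)<n\}$ for each $n$. Finally, if $\mu$ is a probability measure on $F$, then $\mu(E_1)=1$ almost surely by Fubini's theorem. Taking $\mu$ of finite $\gamma$-energy, for $\gamma$ close to $\dimH F$, gives the statement on $E_1$.
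\end{proof}

The essential supremum cannot be replaced by an almost sure value. Indeed, by continuity of $B_1$, a short enough interval around $t\neq0$ is contained in $E_1$ with probability close to one. We do not decide whether $E_k\cap F$ can be nonempty in the critical case $\Delta_{k-1}(F)=0$, on which the dimension formula does not depend.

Theorems~\ref{th:frontier} and~\ref{th:mult} give the spectrum of singularities.

\begin{corollary}
For $\alpha\ge0$, put $F_{k,\alpha}=\{t\in F:H(t)\wedge k\alpha_{H,t}=\alpha\}$. Then
\[
 \|\dimH\{t\in F:\alpha_{X,t}=\alpha\}\|_\infty=\dimH F_{1,\alpha}\vee\sup_{k\ge2}\Delta_{k-1}(F_{k,\alpha}).
\]
\end{corollary}

\begin{proof}
The sets $F_{k,\alpha}$ are Borel, and almost surely the set on the left is $\bigcup_{k\ge1}(E_k\cap F_{k,\alpha})$.
\end{proof}

We turn to the level sets. As in the uniform dimension theorems of Monrad and Pitt \cite{MP}, moments of high order will control all levels at once. We combine them with a covering of the graph of $H$ that is not concentrated at any scale.

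\begin{theorem}\label{th:level}
Almost surely,
\[
 \sup_{x\in\R}\dimH\bigl(X^{-1}(x)\cap F\bigr)=\Delta_1(F)^+,
\]
and for every $0<\gamma<\Delta_1(F)$ the dimension is at least $\gamma$ for all $x$ in a set of positive Lebesgue measure. For each fixed $x$, we also have $\|\dimH(X^{-1}(x)\cap F)\|_\infty=\Delta_1(F)^+$.
\end{theorem}

\begin{proof}
Take $l=0$ and $n=1$, so that $Y=X$. The last assertion is Proposition~\ref{prop:jets}.

\smallskip\noindent\emph{Lower bound.} Let $0<\gamma<\Delta_1(F)$ and take $\mu$ from Lemma~\ref{lem:moments}. The measure $\mu_{x,\eta}$ vanishes for $|x|>\Lambda+1$, and
\[
 \int\mu_{x,\eta}(I)\,dx=2\mu(T_\Lambda).
\]
By Lemma~\ref{lem:moments}(a) and Fatou's lemma, almost surely, for every integer $\Lambda$,
\[
 \liminf_{k\to\infty}\int\En_{1/k}(\mu_{x,1/k})\,dx<\infty.
\]
By Fubini's theorem, almost surely $Y_t^*\ne0$ for $\mu$-almost every $t$, so $\mu(T_\Lambda)>0$ for some integer $\Lambda$. Fix such a sample path and apply Lemma~\ref{lem:limit} along a subsequence, now with Lebesgue measure on $[-\Lambda-1,\Lambda+1]$. For a set of levels $x$ of positive measure, $X^{-1}(x)\cap F$ carries a nonzero measure of finite $\gamma$-energy. Taking all rational $\gamma$ completes the lower bound.

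\smallskip\noindent\emph{Upper bound.} By Theorem~\ref{th:mult}, the set $\{t\in F:Y_t^*=0\}$ almost surely has dimension at most $\Delta_1(F)^+$. Every other point of $F\cap I$ lies in some $T_\Lambda$. Let $t_0\in F$ and $d>D_{t_0}(F)\vee1$, and take $I$ so small that $\dimH(\Gamma;\varrho_h)<d$. It suffices to prove that, for each $\Lambda$, almost surely
\begin{equation}\label{eq:uniform}
 \dimH\bigl(X^{-1}(x)\cap F\cap T_\Lambda\bigr)\le h\bigl(d-1+(3d+6)\eps\bigr)\qquad\text{for all }x.
\end{equation}

Let $\Qc_{p,k}$ be the families of boxes given by Lemma~\ref{lem:cover} for $\Gamma$. Choose a point $\bar t_Q\in\Gamma$ in each box $Q$. Put $r=2^{-k}$, $\eta=r^{1-3\eps}$ and
\[
 N_{p,k}(x)=\#\{Q\in\Qc_{p,k}:t_Q\in T_{2\Lambda},\ |X_{t_Q}-x|\le\eta\}.
\]
We claim that for every integer $q\ge1$ and all large $k$, uniformly in $p$ and $x$,
\begin{equation}\label{eq:qmoment}
 \E\,N_{p,k}(x)^q\le C_q\,r^{q(1-d-(3d+5)\eps)}.
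\end{equation}

Consider boxes $Q_1,\dots,Q_q\in\Qc_{p,k}$, not necessarily distinct, with chosen times $t_1,\dots,t_q$. Put $\delta_1=1$, $\delta_i=\min_{j<i}|t_i-t_j|$ for $i\ge2$, and $R_i=\delta_i^h\vee r$. Let $\widetilde X_i=X_{t_i}+r\zeta_i$, where the $\zeta_i$ are standard normal variables independent of each other and of $B$. The conditional variance of $\widetilde X_i$ given its predecessors is
\[
 v_i^2=\min_{(c_j)}\Bigl\{\Bigl\|X_{t_i}-\sum_{j<i}c_jX_{t_j}\Bigr\|_2^2+r^2\Bigl(1+\sum_{j<i}c_j^2\Bigr)\Bigr\}.
\]
Comparison with $c_j=0$ shows that the minimiser satisfies $\sum|c_j|\le r^{-2}$ for small $r$. If $\delta_i^h>r$, apply Proposition~\ref{prop:lnd}(ii) with $A=2/h$ and $\delta=\delta_i\wedge\operatorname{dist}(0,I)$. It gives $v_i\ge cr^\eps\delta_i^{h(1+\eps)}\ge cr^{2\eps}R_i$. If $\delta_i^h\le r$, the last bound holds because $v_i\ge r$. Since $r\le\eta$, it follows that
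\begin{equation}\label{eq:joint}
 \Prob\bigl(|X_{t_i}-x|\le\eta\ \forall i\bigr)\le C_q\,\Prob\bigl(|\widetilde X_i-x|\le2\eta\ \forall i\bigr)\le C_q\prod_{i=1}^q\frac{r^{1-5\eps}}{R_i}.
\end{equation}

By Lemma~\ref{lem:cone}, the boxes can all be counted in $N_{p,k}(x)$ only if each $\bar t_i$, $i\ge2$, lies within $\varrho_h$-distance
\[
 C(\delta_i^\beta+\eta)\le Cr^{-3\eps}R_i
\]
of some $\bar t_j$ with $j<i$. This is a deterministic restriction. Given $Q_1,\dots,Q_{i-1}$, Lemma~\ref{lem:cover} shows that it leaves at most $C_q(r^{-1-3\eps}R)^d$ choices of $Q_i$ with $R\le R_i<2R$. As $d>1$, the sum of $r^{1-5\eps}/R_i$ over the admissible $Q_i$ is at most
\[
 C_q\,r^{1-d-(3d+5)\eps}\sum_{R\le1\text{ dyadic}}R^{d-1}\le C_q\,r^{1-d-(3d+5)\eps}.
\]
The same bound holds for $i=1$, since $\#\Qc_{p,k}\le r^{-d}$. Summing \eqref{eq:joint} successively over $Q_q,\dots,Q_1$ proves \eqref{eq:qmoment}.

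Take $q\ge2/\eps$ and put $d'=d-1+(3d+6)\eps$. Markov's inequality gives
\[
 \Prob(N_{p,k}(x)>r^{-d'})\le Cr^2.
\]
Sum over $x\in r\Z\cap[-\Lambda-1,\Lambda+1]$, over $p\le dk$ and over $k$. By the Borel--Cantelli lemma, almost surely $N_{p,k}(x)\le r^{-d'}$ for all these $x$ and $p$ once $k$ is large.

Now let $x$ be arbitrary. Suppose $Q\in\Qc_{p,k}$ contains a point $\bar t$ with $t\in T_\Lambda$ and $X_t=x$. Then $|x|\le\Lambda$, and both $|X_{t_Q}-x|$ and $|Y^*_{t_Q}-Y_t^*|$ are at most $Cr^{1-2\eps}$. For large $k$, the box $Q$ is thus counted in $N_{p,k}(x')$, where $x'$ is a point of $r\Z$ nearest to $x$. Consequently, for every large $p$, the set in \eqref{eq:uniform} is covered by a family containing, for each $k\ge p/d$, at most $2^{kd'}$ intervals of length at most $2\cdot2^{-k/h}$. Letting $p\to\infty$ proves \eqref{eq:uniform}.
\end{proof}

Theorem 4.2 of \cite{Bal} states that the local Hausdorff dimension of the graph of $X$ at $t\ne0$ is $1+H(t)(D_t(\R)-1)$. Combined with it, Theorem~\ref{th:level} shows that almost surely, for every open interval $I\not\ni0$,
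\[
 \sup_{x\in\R}\dimH(X^{-1}(x)\cap I)=\dimH\Gr(X,I)-1.
\]

The question in \cite{Bal} is phrased in terms of the level set through a prescribed point $(t,X_t)$, which may be degenerate. If $H(u)=\frac12+|u-1|^{1/4}$ near $1$, then $X_u-X_1\sim B_1(1,\frac12)|u-1|^{1/4}$ as $u\to1$. Almost surely, $1$ is then isolated in $X^{-1}(X_1)$. So the lower bound $1-H(t)$ stated there cannot hold at every prescribed time, and this is why we take a supremum over the levels.

\begin{example}
Let $H(t)=h_0+c_0\sum_{j\ge0}2^{-j\vartheta}\cos(2\pi2^jt)$, where $c_0\ne0$ and $0<\vartheta<\min H\le\max H<1$. This function is $\vartheta$-H\"older and $\alpha_{H,t}=\vartheta$ everywhere \cite{Har}. Its graph has dimension $2-\vartheta$ \cite{She}, and by self-affinity the same is true above every interval.

Covering by columns gives $D_t(\R)\le1+(1-\vartheta)/H(t)$. Cutting parabolic boxes into squares gives $2-\vartheta\le1+H(t)(D_t(\R)-1)$, so equality holds. On an open interval $I\not\ni0$ we therefore have, for $k\ge2$,
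\[
 \|\dimH(E_k\cap I)\|_\infty=\bigl(1-\vartheta-(k-2)\inf\nolimits_IH\bigr)^+.
\]
If $k\vartheta<\inf_IH$, then $E_k\cap I$ is exactly the set of times in $I$ at which $\alpha_{X,t}=k\vartheta$. For $k=2$ the value $1-\vartheta$ exceeds the lower bound $1-\inf_IH$ of \cite{Aya}. Almost surely, the supremum of the dimensions of the level sets in $I$ is also $1-\vartheta$.
\end{example}

\section{Appendix: three deterministic lemmas}

The first lemma is a form of the time-domain characterisation of \cite{SL}. We give a proof that covers both signs of $s'$. The notation $\delta,r$ is that of Section~\ref{sec:reg}.

\begin{lemma}\label{lem:time}
Let $f$ be continuous, $0<\sigma<1$ and $\sigma-s'<1$. The following are equivalent: (a) $f\in C^{\sigma,s'}_t$; (b) \eqref{eq:time} holds for the pairs with $\delta\le r/2$; (c) \eqref{eq:time} holds for all pairs.
\end{lemma}

\begin{proof}
Assume (a). Choose $\phi\in C_c^\infty(\R)$ of integral one whose moments of orders $1,\dots,N-1$ vanish. Put $\psi=2\phi(2\,\cdot)-\phi$ and $f_j=W_\psi f(2^{-j},\cdot)$. For any $j_0$, $f$ is the sum of a smooth function and $\sum_{j\ge j_0}f_j$. Applying (a) to $\psi$ and $\psi'$ gives, for $j_0$ large, $j\ge j_0$ and $b$ near $t$,
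\[
 |f_j(b)|+2^{-j}|f_j'(b)|\le C2^{-j\sigma}(2^{-j}+|b-t|)^{-s'}.
\]
If $\delta\le r/2$, then $|b-t|\asymp r$ for $b$ between $u$ and $v$. Hence
\[
 |f(u)-f(v)|\le C\delta+C\sum_{j\ge j_0}(1\wedge2^j\delta)\,2^{-j\sigma}(2^{-j}+r)^{-s'}.
\]
Split the sum at $2^{-j}=\delta$ and $2^{-j}=r$. The three geometric sums are $O(\delta^\sigma r^{-s'})$ because $\sigma>0$, $\sigma<1$ and $\sigma-s'<1$, respectively. The term $C\delta$ obeys the same bound. This proves (b).

Assume (b). If $\sigma\le s'$, the pairs with $\delta>r/2$ are covered by the boundedness of $f$. If $\sigma>s'$, summing (b) along the points $t+2^{-k}(u-t)$ gives $|f(u)-f(t)|\le C|u-t|^{\sigma-s'}$, which covers them. This proves (c).

Assume (c), and let $\psi$ have mean zero and support in $[-L,L]$. If $|b-t|\ge2La$, subtract $f(b)$ in the integral defining $W_\psi f(a,b)$ and use \eqref{eq:time}. Otherwise we need $W_\psi f(a,b)=O(a^{\sigma-s'})$. This follows by subtracting $f(t)$ if $\sigma>s'$, and from boundedness if $\sigma\le s'$.
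\end{proof}

The second lemma is the usual second moment argument, for the energy \eqref{eq:energy}.

\begin{lemma}\label{lem:limit}
Let $(S,\pi)$ be a finite measure space and let $\eta_k\to0$. Let $\nu_k^z$ be finite measures on $I$, measurable in $z\in S$, such that
\[
 \inf_k\int\nu_k^z(I)\,\pi(dz)>0,\qquad\sup_k\int\En_{\eta_k}(\nu_k^z)\,\pi(dz)<\infty.
\]
Then, for all $z$ in a set of positive measure, a subsequence of $(\nu_k^z)$ converges weakly to a nonzero measure $\nu$ with $\iint|t-s|^{-\gamma}\nu(ds)\nu(dt)<\infty$.
\end{lemma}

\begin{proof}
We have $\nu_k^z(I)^2\le C\En_{\eta_k}(\nu_k^z)$. By the Paley--Zygmund and Markov inequalities, there are $c,C$ such that each of the sets
\[
 \{z:\nu_k^z(I)\ge c,\ \En_{\eta_k}(\nu_k^z)\le C\}
\]
has measure at least $c$. So does their upper limit. For $z$ in this upper limit, extract from the corresponding indices a weakly convergent subsequence. Its limit $\nu$ is nonzero. Since $\En_\eta$ is weakly continuous and $\En_\eta\le\En_{\eta_k}$ for $\eta_k\le\eta$, we have $\En_\eta(\nu)\le C$ for every $\eta>0$. Let $\eta\to0$.
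\end{proof}

The last lemma is a parabolic version of a covering argument of Katz and Tao \cite{KT}. A \emph{box of generation} $k\ge0$ is a set
\[
 Q=[i2^{-\lfloor k/h\rfloor},(i+1)2^{-\lfloor k/h\rfloor})\times[j2^{-k},(j+1)2^{-k}),\qquad i,j\in\Z.
\]
We write $|Q|=2^{-k}$; this is comparable to the $\varrho_h$-diameter of $Q$.

\begin{lemma}\label{lem:cover}
Suppose $\dimH(\Gamma;\varrho_h)<d$. For every integer $p\ge1$ there are families $\Qc_{p,k}$, $k\ge p/d$, of boxes of generation $k$ meeting $\Gamma$, whose union over $k$ covers $\Gamma$, with the following properties. We have $\#\Qc_{p,k}\le2^{kd}$, and every $\varrho_h$-ball of radius $\rho\ge2^{-k}$ meets at most $C(2^k\rho)^d$ members of $\Qc_{p,k}$, where $C$ depends only on $h$ and $d$.
\end{lemma}

\begin{proof}
Two boxes are disjoint or nested, and a ball of radius $2^{-k}$ meets a bounded number of boxes of generation $k$. So $\Gamma$ has a cover $\mathcal U$ by boxes with $\sum_{U\in\mathcal U}|U|^d\le2^{-p}$. Call a box $Q$ \emph{heavy} if
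\[
 \sum_{U\in\mathcal U,\ U\subset Q}|U|^d\ge|Q|^d.
\]
The members of $\mathcal U$ are heavy, and heavy boxes have generation at least $p/d$. Let $\Qc_{p,k}$ consist of the maximal heavy boxes of generation $k$ that meet $\Gamma$. These boxes are disjoint and together cover $\Gamma$, and $\#\Qc_{p,k}\le2^{kd}$.

A box $Q'$ strictly containing one of them is not heavy, so it contains at most $(2^k|Q'|)^d$ members of $\Qc_{p,k}$. This gives the bound for balls of radius at most one. For larger balls it follows from the bound on $\#\Qc_{p,k}$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{ABPR} T.~Antunovi\'c, K.~Burdzy, Y.~Peres and J.~Ruscher. Isolated zeros for Brownian motion with variable drift. arXiv:1009.3603.

\bibitem{Aya} A.~Ayache. Continuous Gaussian multifractional processes with random pointwise H\"older regularity. \emph{J. Theoret. Probab.} 26 (2013), 72--93. Long version: arXiv:1109.1617.

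\bibitem{ASX} A.~Ayache, N.-R.~Shieh and Y.~Xiao. Multiparameter multifractional Brownian motion: local nondeterminism and joint continuity of the local times. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 47 (2011), 1029--1054.

\bibitem{Bal} P.~Balan\c{c}a. Some sample path properties of multifractional Brownian motion. arXiv:1408.0317 (2014). Statements and numbering refer to this version.

\bibitem{BJR} A.~Benassi, S.~Jaffard and D.~Roux. Elliptic Gaussian random processes. \emph{Rev. Mat. Iberoamericana} 13 (1997), 19--90.

\bibitem{Bon} J.-M.~Bony. Second microlocalization and propagation of singularities for semilinear hyperbolic equations. In \emph{Hyperbolic equations and related topics}, Academic Press, 1986, 11--49.

\bibitem{BDG} B.~Boufoussi, M.~Dozzi and R.~Guerbaz. Sample path properties of the local time of multifractional Brownian motion. \emph{Bernoulli} 13 (2007), 849--867.

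\bibitem{Ech} A.~Echelard. \emph{Analyse 2-microlocale et application au d\'ebruitage}. PhD thesis, Universit\'e de Nantes, 2007.

\bibitem{EH} M.~Erraoui and Y.~Hakiki. Hitting probabilities for fractional Brownian motion with deterministic drift. arXiv:2112.02085.

\bibitem{EJV} C.~Esser, S.~Jaffard and B.~Vedel. Gaussian processes with random pointwise regularity. arXiv:2611.16465.

\bibitem{EL} C.~Esser and L.~Loosveldt. On the pointwise regularity of the multifractional Brownian motion and some extensions. arXiv:2302.06422.

\bibitem{Har} G.~H.~Hardy. Weierstrass's non-differentiable function. \emph{Trans. Amer. Math. Soc.} 17 (1916), 301--325.

\bibitem{Her} E.~Herbin. From $N$ parameter fractional Brownian motions to $N$ parameter multifractional Brownian motions. \emph{Rocky Mountain J. Math.} 36 (2006), 1249--1284.

\bibitem{HL} E.~Herbin and J.~L\'evy V\'ehel. Stochastic 2-microlocal analysis. \emph{Stochastic Process. Appl.} 119 (2009), 2277--2311.

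\bibitem{How} J.~D.~Howroyd. On dimension and on the existence of sets of finite positive Hausdorff measure. \emph{Proc. London Math. Soc.} 70 (1995), 581--604.

\bibitem{Jaf} S.~Jaffard. Pointwise smoothness, two-microlocalization and wavelet coefficients. \emph{Publ. Mat.} 35 (1991), 155--168.

\bibitem{Kah} J.-P.~Kahane. \emph{Some random series of functions}, 2nd ed. Cambridge University Press, 1985.

\bibitem{KT} N.~H.~Katz and T.~Tao. Some connections between Falconer's distance set conjecture and sets of Furstenburg type. \emph{New York J. Math.} 7 (2001), 149--187.

\bibitem{KX} D.~Khoshnevisan and Y.~Xiao. Brownian motion and thermal capacity. \emph{Ann. Probab.} 43 (2015), 405--434.

\bibitem{Mey} Y.~Meyer. \emph{Wavelets, vibrations and scalings}. American Mathematical Society, 1998.

\bibitem{MP} D.~Monrad and L.~D.~Pitt. Local nondeterminism and Hausdorff dimension. In \emph{Seminar on stochastic processes, 1986}, Birkh\"auser, 1987, 163--189.

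\bibitem{PL} R.~F.~Peltier and J.~L\'evy V\'ehel. Multifractional Brownian motion: definition and preliminary results. INRIA Research Report 2645, 1995.

\bibitem{PS} Y.~Peres and P.~Sousi. Dimension of fractional Brownian motion with variable drift. arXiv:1310.7002.

\bibitem{SL} S.~Seuret and J.~L\'evy V\'ehel. A time domain characterization of 2-microlocal spaces. \emph{J. Fourier Anal. Appl.} 9 (2003), 473--495.

\bibitem{She} W.~Shen. Hausdorff dimension of the graphs of the classical Weierstrass functions. \emph{Math. Z.} 289 (2018), 223--266.

\bibitem{ST} S.~A.~Stoev and M.~S.~Taqqu. How rich is the class of multifractional Brownian motions? \emph{Stochastic Process. Appl.} 116 (2006), 200--221.

\end{thebibliography}

\end{document}
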